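# Approximating α-edge-crossing width by greedy deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Kwon and Lee gave an algorithm that either finds a tree-cut decomposition of thickness at most $\alpha$ and crossing number at most $2\alpha^2+5k$, or reports that the $\alpha$-edge-crossing width exceeds $k$. We give a short proof of their theorem. The algorithm repeatedly deletes at most $\alpha$ vertices and $k$ edges, subject to one numerical invariant. A small change of implementation lowers the dependence on $n$ from $n^2$ to $n\log n$. We also give a short proof of their application to list coloring, without representative sets.

## 1. Introduction

Graphs are finite and simple, and $G$ has $n\ge2$ vertices and $m$ edges. A *tree-cut decomposition* of $G$ is a tree $T$ with pairwise disjoint, possibly empty *bags* $X_t$, $t\in V(T)$, whose union is $V(G)$. A *branch* at $t$ is the union of the bags in one component of $T-t$. An edge *crosses* $t$ if its ends lie in different branches at $t$.

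An *$(\alpha,k)$-decomposition* is a tree-cut decomposition in which every bag has at most $\alpha$ vertices and every node is crossed by at most $k$ edges. In the language of [1], it has thickness at most $\alpha$ and crossing number at most $k$. The *$\alpha$-edge-crossing width* $\operatorname{ecrw}_\alpha(G)$ is the least $k$ for which $G$ has an $(\alpha,k)$-decomposition.

### Known results

Chang, Kwon and Lee introduced this parameter and proved two main theorems [1, Theorems 1.1 and 1.2].

**Theorem 1.** *Given $G$ and positive integers $\alpha,k$, one can in time $2^{O((\alpha+k)\log(\alpha+k))}n^2$ either output an $(\alpha,\,2\alpha^2+5k)$-decomposition of $G$ or correctly report that $\operatorname{ecrw}_\alpha(G)>k$.*

**Theorem 2.** *For every fixed $\alpha$, List Coloring and Precoloring Extension are fixed-parameter tractable parameterized by $\operatorname{ecrw}_\alpha$.*

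Their coloring algorithm takes time $2^{O((\alpha^2+k)^3)}n^{\alpha+2}$ on graphs of width at most $k$. I know of no other proofs of these theorems and no better bounds.

Their proof of Theorem 1 adapts the tree-cut width algorithm of Kim, Oum, Paul, Sau and Thilikos [2]. It recursively solves a vertex-weighted auxiliary problem, Constrained Star-Cut Decomposition. Solutions are recoded as "legitimate pairs", each consisting of a center, $2k$ labeled classes and a partition of the remaining vertices, subject to eight conditions. These pairs are found by a dynamic program with eight-component records and four node types, run on a new tree decomposition for each subinstance.

### What is new

1. **A simpler proof of Theorem 1** (Sections 2 and 3). We work with one shrinking subgraph of $G$, not necessarily induced, and record only how much degree each component has lost. This number treats alike the edges leaving a subinstance, the edges to the center of a star, and the edges between its leaves. The weighted subinstances, legitimate pairs and labeled classes are then unnecessary. We still use a dynamic program on bounded treewidth, but it has a single transition: merge components and add their losses.

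2. **Near-linear time** (Section 4). Every round uses the same dynamic program on the same tree, so its tables can be reused. This replaces $n^2$ by $n\log n$ in Theorem 1.

3. **A simpler proof of Theorem 2** (Section 5). We certify that an edge is properly colored by naming a bit in which its two colors differ. This replaces the representative-set machinery of [1]. The running time becomes $2^{O((\alpha^2+k)\log(\alpha+k))}n^{\alpha+1+\varepsilon}$ for every fixed $\varepsilon>0$.

Like [1, 2], we use the Robertson–Seymour idea of halving a boundary [3]. Our threshold $2\alpha^2+4k$ is the one in [1].

No lemma of [1] is used. Apart from elementary properties of treewidth, the proofs of Theorems 1 and 2 need only the following classical result.

**Fact A** (Robertson and Seymour [3]; see [4, Section 7.6]). *Given $G$ and $w$, one can in time $2^{O(w)}n^2$ either find a tree decomposition of width at most $4w+4$ or conclude that $\operatorname{tw}(G)>w$.*

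## 2. The algorithm and its correctness

Put $s=\alpha+k$ and $h=\alpha^2+2k$. For a subgraph $C$ of $G$, define
$$
\operatorname{loss}(C)=\sum_{v\in V(C)}\bigl(\deg_G v-\deg_C v\bigr).
$$
A subgraph $J$ of $G$ is *light* if each of its components has loss at most $2h$. In particular, $G$ is light.

A *move* from a light subgraph $J$ deletes a set $X$ of at most $\alpha$ vertices, and then a set $F$ of at most $k$ of the remaining edges. We require that $X\cup F\neq\emptyset$ and that $J-X-F$ is light.

> **Algorithm.** Start with $J=G$ and make arbitrary moves for as long as possible. If $J$ becomes empty, output the tree formed by the components that occurred along the way. Otherwise report that $\operatorname{ecrw}_\alpha(G)>k$.

There are at most $n+m$ moves. Lemmas 4 and 5 justify the two outcomes. We begin with two observations. The second uses the standard passage through tree-partitions [5, 6].

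**Lemma 3.** *Suppose $G$ has an $(\alpha,k)$-decomposition. Then*

*(a) at most $\alpha^2+2k$ edges leave any branch of it, and*

*(b) $\operatorname{tw}(G)<2(\alpha+k)$.*

*Proof.* (a) Consider the branch at $t$ in the direction of a neighboring node $u$. An edge leaving it crosses $t$, crosses $u$, or joins $X_t$ to $X_u$.

(b) Subdivide each edge once for every node it crosses, and put the new vertices, in order, into the bags of those nodes. Bags now have size at most $\alpha+k$, and every edge lies within a bag or joins adjacent bags. Root the tree and replace each non-root bag by its union with its parent's bag. This is a tree decomposition of the subdivision with bags of size at most $2(\alpha+k)$, and $G$ is a minor of the subdivision. ∎

**Lemma 4.** *If $\operatorname{ecrw}_\alpha(G)\le k$, then every nonempty light subgraph $J$ admits a move.*

*Proof.* Fix a rooted $(\alpha,k)$-decomposition of $G$ and a component $C$ of $J$. Give each $v\in V(C)$ the weight $\deg_G v-\deg_C v$, and add $1$ to the weight of one vertex of $C$. Give all other vertices weight $0$. The total weight $W$ satisfies $1\le W\le 2h+1$.

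Let $t$ be a deepest node whose subtree carries weight greater than $W/2$. Every branch at $t$ has weight at most $\lfloor W/2\rfloor\le h$. Let $X=X_t\cap V(C)$, and let $F$ consist of the edges of $C$ that cross $t$. Then $|X|\le\alpha$ and $|F|\le k$.

Each component $D$ of $C-X-F$ lies within one branch at $t$. The graph $C$ does not, since it carries all the weight. Hence $X\cup F\ne\emptyset$. Moreover,
$$
\operatorname{loss}(D)=\sum_{v\in V(D)}(\deg_G v-\deg_C v)+\sum_{v\in V(D)}(\deg_C v-\deg_D v).
$$
The first sum is at most the weight of the branch containing $D$, so it is at most $h$. The second counts edges at $D$ that belong to $F$ or have an end in $X$. Each such edge leaves the branch and is counted once, so this sum is at most $h$ by Lemma 3(a). The other components of $J$ are unchanged. Thus $J-X-F$ is light. ∎

**Lemma 5.** *A sequence of moves from $G$ to the empty graph yields an $(\alpha,\,2\alpha^2+5k)$-decomposition with at most $n+m+1$ nodes.*

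*Proof.* Take one node for each subgraph $C$ that occurs as a component at some time. Let $(X,F)$ be the first move that deletes something from $C$. The bag of $C$ is $X\cap V(C)$, and its children are the components of what remains of $C$ after this move. Add a root with an empty bag, whose children are the components of $G$.

Bags have size at most $\alpha$, and the bags in the subtree at $C$ partition $V(C)$. Charging each $C$ to a vertex or edge deleted from it by its move shows that there are at most $n+m$ non-root nodes.

No edge crosses the root. An edge $e$ crossing a node $C$ has no end in the bag of $C$, and has exactly one end in some child of $C$. If $e\in E(C)$, it must therefore belong to $F$. If $e\notin E(C)$, it contributes to $\operatorname{loss}(C)$. So at most $k+2h=2\alpha^2+5k$ edges cross $C$. ∎

## 3. Finding a move

Apply Fact A once, with $w=2s$. If it reports $\operatorname{tw}(G)>2s$, then $\operatorname{ecrw}_\alpha(G)>k$ by Lemma 3(b), and we stop. Otherwise we have a tree decomposition with bags of size at most $b=O(s)$, and hence $m=O(sn)$.

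Root this decomposition. For each vertex and each edge of $G$, attach a new leaf to a node whose bag contains it, and give the leaf the same bag. Make the tree binary by duplicating nodes, discard subtrees without new leaves, and suppress nodes with one child. We obtain a binary tree $P$ with $O(n+m)$ nodes whose leaves are the vertices and edges of $G$.

For a node $p$ of $P$, let $G_p$ be the smallest subgraph of $G$ containing the leaves below $p$. Let $B_p$ be the set of vertices of $G_p$ that also occur, alone or as an end of an edge, in a leaf not below $p$. Every such vertex belongs to the bag of $p$, so $|B_p|\le b$.

**Lemma 6.** *Given $P$ and a light subgraph $J$, one can find a move from $J$, or determine that none exists, in time $2^{O(s\log s)}n$.*

*Proof.* For a subgraph $K$ of $J\cap G_p$, define:

- $X(K)$, the set of vertices of $J$ that are leaves below $p$ and are not in $K$;
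- $F(K)$, the set of edges of $J\cap G_p$ that have both ends in $K$ and are not in $K$;
- $\operatorname{loss}_p(C)=\sum_{v\in V(C)}(\deg_{G_p}v-\deg_C v)$, for each component $C$ of $K$.

Call $K$ *admissible* at $p$ if $|X(K)|\le\alpha$, $|F(K)|\le k$, and all these losses are at most $2h$. The moves from $J$ are exactly the pairs $(X(K),F(K))\neq(\emptyset,\emptyset)$ with $K$ admissible at the root.

The *signature* of an admissible $K$ consists of $|X(K)|$, $|F(K)|$, and the set of pairs
$$
\bigl(V(C)\cap B_p,\ \operatorname{loss}_p(C)\bigr)
$$
over the components $C$ of $K$ that meet $B_p$. The number of possible signatures is at most
$$
(\alpha+1)(k+1)(b+1)^b(2h+1)^b=2^{O(s\log s)}.
$$
For each $p$, bottom-up, we compute the table of signatures that occur. With each signature we store $(X(K),F(K))$ for one $K$ that realizes it. At a leaf, $G_p$ is a single vertex or edge, and we try every $K$.

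Suppose $p$ has children $p_1,p_2$. Then $G_p$ is the edge-disjoint union of $G_{p_1}$ and $G_{p_2}$, whose common vertex set is $I=B_{p_1}\cap B_{p_2}$. So the subgraphs of $J\cap G_p$ are exactly the unions $K=K_1\cup K_2$ with
$$
K_i\subseteq J\cap G_{p_i}\qquad\text{and}\qquad V(K_1)\cap I=V(K_2)\cap I .
$$
For such a union, $X(K)=X(K_1)\sqcup X(K_2)$ and $F(K)=F(K_1)\sqcup F(K_2)$. The components of $K$ arise by merging components of $K_1$ and $K_2$ that share a vertex, and the losses of merged components add. All the summands are nonnegative, so $K$ is admissible only if $K_1$ and $K_2$ are.

Only components meeting $I$ are merged, and $B_p\cap V(G_{p_i})\subseteq B_{p_i}$. Hence the signatures of admissible $K_1$ and $K_2$ determine whether they agree on $I$. If they agree, the signatures also determine whether $K$ is admissible and what its signature is. We therefore obtain the table of $p$ in time $2^{O(s\log s)}$ by trying all pairs of entries from its children's tables.

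Finally, we look in the root's table for an entry with $|X(K)|+|F(K)|>0$. ∎

**Proof of Theorem 1.** Run the algorithm, finding moves by Lemma 6. It is correct by Lemmas 4 and 5. There are $O(sn)$ rounds. Each takes time $2^{O(s\log s)}n$, including a graph search to extend the tree of Lemma 5. The total time is $2^{O(s\log s)}n^2$. ∎

## 4. Near-linear time

This section is not needed for Theorem 1 or Theorem 2. It replaces Fact A by two other results on treewidth.

- Korhonen [7]: in time $2^{O(w)}n$, one can find a tree decomposition of width at most $2w+1$ or conclude that $\operatorname{tw}(G)>w$.
- Bodlaender and Hagerup [8]: a tree decomposition of width $w$ with $O(n)$ nodes can be converted, in time $w^{O(1)}n$, into a rooted binary one of width at most $3w+2$ and depth $O(\log n)$.

Updating tables along a decomposition of logarithmic depth is a known technique, used for treewidth in [9].

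**Theorem 7.** *Theorem 1 holds with running time $2^{O((\alpha+k)\log(\alpha+k))}\,n\log n$.*

*Proof.* Build $P$ from a binary tree decomposition of width $O(s)$ and depth $O(\log n)$. Each node receives $O(s^2)$ new leaves, so $P$ has depth $O(s^2\log n)$.

Keep the tables of Lemma 6 between rounds. After a move, recompute only the tables of the leaves $p$ for which $J\cap G_p$ changed, and then those of their ancestors. For a leaf $p$, the graph $J\cap G_p$ has at most two vertices and one edge, so it changes at most three times in the whole run. We therefore compute $O((n+m)s^2\log n)$ tables in total, each in time $2^{O(s\log s)}$.

To build the tree of Lemma 5, undo the moves in reverse order, maintaining components by union–find. After undoing a move, create a node for each component that received a vertex or an edge. Its children are the previous components that it contains, each of which is incident with a restored edge. This takes time $O((n+m)\log n)$. ∎

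## 5. List coloring

In List Coloring, each vertex $v$ has a list $L(v)$, and we seek a proper coloring that gives every vertex a color from its list. Precoloring Extension is the special case in which precolored vertices have one-element lists and all other lists are $\{1,\dots,q\}$.

**Proof of Theorem 2.** Run Theorem 1 for $k=1,2,\dots$ until it succeeds, which happens at some $k\le\max\{1,\operatorname{ecrw}_\alpha(G)\}$. We obtain a rooted $(\alpha,w)$-decomposition with $w=2\alpha^2+5k$ and $O(sn)$ nodes.

Let $V_t$ be the union of the bags in the subtree at $t$. Let $E_t$ be the set of edges leaving $V_t$, and $F_t$ the set of edges crossing $t$. By Lemma 3(a), $|E_t\cup F_t|=O(w)$.

*Tags.* Truncate every list of more than $n$ colors to its first $n$ colors. This preserves the answer, since a vertex with $n$ available colors can always avoid its neighbors' colors. At most $n^2$ colors remain. Write them as distinct binary strings of length $\ell=\lceil2\log_2 n\rceil$.

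A *tag* on an edge $xy$ specifies a position $i\le\ell$ and two opposite bits, one for $x$ and one for $y$. There are $2\ell$ possible tags. A colored end *obeys* the tag if bit $i$ of its color is the bit specified for it. Clearly,
$$
x\text{ and }y\text{ have different colors}\iff\text{both obey some common tag on }xy. \tag{$*$}
$$
This is the standard nondeterministic protocol for non-equality [10]. A partial coloring obeys a set of tags if all colored ends do.

*The recurrence.* Call a tagging $\tau$ of $E_t$ *feasible* if $G[V_t]$ has a proper list coloring that obeys $\tau$. The instance is positive exactly when the empty tagging is feasible at the root.

We claim that $\tau$ is feasible if and only if there exist a proper list coloring $c$ of $G[X_t]$ obeying $\tau$, and an extension $\sigma$ of $\tau$ to $E_t\cup F_t$, such that:

> for each child $u$ of $t$, some feasible tagging $\tau_u$ of $E_u$ is obeyed by $c$ and agrees with $\sigma$ wherever both are defined.

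Suppose a coloring witnesses that $\tau$ is feasible. Use $(*)$ to extend $\tau$ to all edges inside $V_t$. Restricting the coloring and the tags gives $c$, $\sigma$ and the $\tau_u$.

Conversely, combine $c$ with colorings that witness the feasibility of the $\tau_u$. The result obeys $\tau$. Both ends of an edge between $X_t$ and $V_u$ obey its tag in $\tau_u$. An edge between $V_u$ and $V_{u'}$, for distinct children $u,u'$, lies in $F_t$, so both its ends obey its tag in $\sigma$. By $(*)$, the combined coloring is proper. This proves the claim.

*Running time.* Compute the feasible taggings bottom-up. At each node there are at most $n^\alpha(2\ell)^{O(w)}$ choices of $(c,\sigma)$. For each choice we scan the children's tables separately, and each table has $(2\ell)^{O(w)}$ entries. The total time is $n^{\alpha+1}(2\ell)^{O(w)}$.

The inequality $x^r\le r!\,e^x$ with $x=\varepsilon\ln n$ gives $(2\ell)^{O(w)}\le2^{O(w\log w)}n^\varepsilon$ for every fixed $\varepsilon>0$. Including the time to find the decomposition and rename the colors, the running time is
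$$
2^{O((\alpha^2+k)\log(\alpha+k))}\,n^{\alpha+1+\varepsilon}.
$$
∎
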